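\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{warning}[thm]{Warning}
\newenvironment{para}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
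\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\bT}{\mathbf\Theta}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Wu}{W^{\bullet}}
\newcommand{\Vu}{V^{\bullet}}
\newcommand{\tR}{\widetilde R}
\newcommand{\lev}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{Recognizing mapping spaces into infinite loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc and Sen proved that a simply-connected mapping algebra of finite type over $H\Fp$ or $H\QQ$ is realized by a space. We prove this without the finite type hypothesis, and for a class of spectra which includes $H\ZZ$, $ku$, $ko$, $tmf$ and $BP\langle n\rangle$. The resulting correspondence is an equivalence of homotopy theories. For a mapping algebra which is only connected, the canonical candidate realizes it if and only if that candidate is good in the sense of Bousfield and Kan. We also construct connected mapping algebras over $H\Fp$ and $H\QQ$, with finite-dimensional cohomology, which no space realizes.
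\end{abstract}

\maketitle
\setcounter{section}{0}

\section*{Introduction}

Let $A$ be a spectrum, with spaces $A_n:=\Omega^\infty\Sigma^nA$. The pointed mapping spaces $\map_*(Y,A_n)$ are acted on by all maps between products of the $A_n$. Blanc and Sen \cite{BS}, dualizing \cite{BBD}, encoded this action as a \emph{mapping algebra}: a functor preserving products and loops, defined on the category $\bT_A$ of products of fewer than $\lambda$ of the spaces $A_n$. The problem of recognizing mapping spaces with target $A_0$ then has two parts:
\begin{enumerate}
\item Which mapping algebras are \emph{realizable}, that is, equivalent to $\fM Y:=\map_*(Y,-)$ for some $Y$?
\item How much of $Y$ does $\fM Y$ determine?
\end{enumerate}

Theorem C of \cite{BS} says that for $A=HR$, with $R=\Fp$ or $\QQ$, each simply-connected mapping algebra of finite type is realized by a unique $R$-complete space. Its proof dualizes a resolution in cohomology to one in homology, so it needs a field. For other connective ring spectra \cite{BS} treats only (b), and the proof enlarges the sketch to include all simplicial $\pi_0A$-modules up to a cardinality depending on $Y$.

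\begin{para}{Recognition}
We take $\lambda$ to be an uncountable strong limit cardinal larger than $\pi_*A$. A mapping algebra $\fX$ is \emph{small} if the groups $\pi_0\fX(A_n)$ have fewer than $\lambda$ elements in all, and a space $Y$ is small if $\fM Y$ is. Any given space is small once $\lambda$ is large enough.
\end{para}

\begin{thma}
Let $(A,R)$ be one of the following pairs:
\begin{itemize}
\item $(HR,R)$ for a subring $R\subseteq\QQ$, for instance $R=\ZZ$;
\item $(Hk,R)$ for a field $k$ with prime field $R$;
\item $(H\ZZ/p^j,\Fp)$ or $(H\ZZ_p,\Fp)$;
\item $(ku,\ZZ)$, $(ko,\ZZ)$, $(tmf,\ZZ)$ or $(BP\langle n\rangle,\ZZ_{(p)})$.
\end{itemize}
Then every small simply-connected $\bT_A$-mapping algebra is realizable. In fact, $\fM$ is a contravariant equivalence from the $\infty$-category of small simply-connected $R$-complete spaces to that of such mapping algebras.

For $A=HR$, with $R=\Fp$ or $R\subseteq\QQ$, the same holds for mapping algebras of finite type over the sketch of finite products.
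\end{thma}
\noindent See Proposition \ref{pex} and Theorem \ref{tmain} below, which are more general. Connectivity of mapping algebras is defined in \S\ref{dconn} and made explicit in Lemma \ref{lconn}; for $H\Fp$ and $H\QQ$ it is the notion of \cite{BS}.

\begin{para}{The fundamental group}
A small connected mapping algebra $\fX$ determines a space $\|\fX\|$, the totalization of any cosimplicial resolution, together with a map $\varepsilon:\fX\to\fM\|\fX\|$.
\end{para}

\begin{thmb}
For $(A,R)$ as in Theorem A, $\varepsilon$ is an equivalence if and only if $\|\fX\|$ is $R$-good. This holds, for example, when $\|\fX\|$ is nilpotent. Moreover, $\|\fM Z\|\simeq R_\infty Z$ for every small connected space $Z$.
\end{thmb}
\noindent See Theorem \ref{tmain} below.

Thus the operations on the spaces $A_n$ alone recover the $R$-completion. On the other hand, finiteness of the cohomology cannot replace simple connectivity:

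\begin{thmc}
For $R=\Fp$ or $\QQ$ there is a connected mapping algebra over the sketch of finite products of the spaces $K(R,n)$ which is not realizable, although its cohomology is finite-dimensional and vanishes above degree $5$.
\end{thmc}
\noindent See Theorem \ref{tnon} below. The construction also yields a minimal Sullivan algebra with finite-dimensional cohomology which is not the model of any space (Corollary \ref{csull}).

\begin{warning}
We do not prove Theorem A for $MU$, $BP$ or the sphere spectrum on its own. It does hold for every connective spectrum $A$ once $H\ZZ$ and the Postnikov sections of $A$ are added to the sketch (Proposition \ref{pex}(c)).

The last theorem of \cite[\S 6]{BS} is stated for a class of ``allowable'' mapping algebras, wider than those of finite type. Over the sketch of finite products that statement fails (Example \ref{eallow}), so the size of the algebra must be related to that of the sketch.
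\end{warning}

\begin{para}{Relation to earlier work}
For $H\Fp$ and $H\QQ$, existence in Theorem A can also be deduced from Bousfield's convergence theorem \cite{Bo2}, by the argument of \cite{BS}. That argument does not apply to $H\ZZ$ or $ku$, since it needs the resolution to be acyclic in homology. We show instead that the $\Tot$ tower of its chains is pro-constant, and that this suffices. The criterion of Theorem B has a precedent in work of Shipley \cite{Sh}, who related strong convergence of the mod $p$ homology spectral sequence to $p$-goodness of the total space, under finite type hypotheses.

There are cochain models for nilpotent spaces of finite type, due to Mandell \cite{Ma} at a prime and Horel \cite{Ho} over $\ZZ$. The models of Blomquist and Harper \cite{BH} and of Bachmann and Burklund \cite{BB} avoid finite type by using coalgebras of chains, so they start from homology, which a mapping algebra does not come equipped with. Dror Farjoun and Ivanov \cite{DI} identify $R_\infty$ with the codensity monad of all generalized Eilenberg--Mac~Lane spaces over $R$; the last assertion of Theorem B is an analogue for $\bT_A$. Mapping algebras are instances of the loop models studied in \cite{Ba,BP}.
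\end{para}

\begin{notation}\label{not}
We work with $\infty$-categories, so all limits and colimits are homotopy limits and colimits. The $\infty$-category of unpointed spaces is $\cS$; otherwise spaces are pointed, and the (co)homology of spaces is reduced. The ring $R$ is always $\Fp$ or a subring of $\QQ$. We identify its derived $\infty$-category $\D(R)$ with $HR$-modules, and put $\tR Z:=HR\wedge Z$. Function spectra are written $F(-,-)$, or $F_R(-,-)$ in $\D(R)$. The partial totalization $\Tot_s$ is the limit over $\Delta_{\le s}$; it is a finite limit.

Recall that $Z$ is \emph{$R$-complete} if $Z\to R_\infty Z$ is an equivalence, and \emph{$R$-good} if this map is an $R$-homology equivalence. Nilpotent spaces are $R$-good \cite[V.3, VI.5]{BK}. The space $R_\infty Z$ is $HR$-local, and $HR$-local spaces are closed under limits and retracts \cite{Bo1}. In particular, an $HR$-local space is $R$-good if and only if it is $R$-complete.
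\end{notation}

\begin{para}{Organization}
Section \ref{s1} sets up mapping algebras and their resolutions. Section \ref{s2} describes the spectra we allow and attaches a chain complex to a mapping algebra. Section \ref{s3} contains the convergence theorem, from which Theorems A and B are deduced in Section \ref{s4}. The non-realizable examples are in Section \ref{s5}.
\end{para}

\section{Mapping algebras and their resolutions}\label{s1}

We begin with a homotopy invariant form of the definitions of \cite[\S 2]{BS}, and with the resolutions we shall need.

\begin{defn}
Let $\F$ be a set of spectra and $\lambda$ an infinite cardinal. The \emph{sketch} $\bT=\bT_\F$ is the full subcategory of pointed spaces on the products of fewer than $\lambda$ spaces $A_n$ ($A\in\F$, $n\in\ZZ$). A \emph{mapping algebra} is a functor $\fX:\bT\to\cS$ which preserves these products, including the empty one, and for which $\fX(\Omega B)\to\Omega\fX(B)$ is always an equivalence. Maps and equivalences are those of $\Fun(\bT,\cS)$. A strict mapping algebra in the sense of \cite{BS} determines one in this sense.

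For $A\in\F$ the spaces $\fX(A_n)$ form a spectrum $\fX\{A\}$. The functors $\fX\mapsto\fX\{A\}$ preserve limits and jointly detect equivalences, and $(\fM Z)\{A\}=F(Z,A)$.
\end{defn}

\begin{para}{The two settings}\label{sset}
We always assume one of the following.
\begin{itemize}
\item[(I)] $\lambda$ is an uncountable strong limit cardinal exceeding the cardinality of $\coprod_{A\in\F}\pi_*A$. Here $\fX$ is \emph{small} if $\coprod_{A,n}\pi_0\fX(A_n)$ has cardinality $<\lambda$.
\item[(II)] $\F=\{HR\}$ and $\lambda=\aleph_0$. Here $\fX$ is \emph{small} if it has finite type, that is, if each $R$-module $\pi_0\fX(K(R,n))$ is finitely generated.
\end{itemize}
A space $Z$ is \emph{small} if $\fM Z$ is. In (I) this includes all complexes with fewer than $\lambda$ cells, and in (II) all spaces with $R$-homology of finite type. Long exact sequences for the spectra $\fX\{A\}$ show that finite limits of small mapping algebras are small.
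\end{para}

\begin{para}{Standard spaces}\label{sstd}
The base point component $A_n^0$ is a retract of $A_n$, and a functor $\bT\to\cS$ extends uniquely to retracts. We call a mapping algebra $\fX$ \emph{reduced} if all the maps $\fX(A_n^0)\to\fX(A_n)$ are equivalences. This property is preserved by limits, and holds for $\fM Z$ when $Z$ is connected.

In (I), a \emph{standard space} is a product of fewer than $\lambda$ spaces $A_n^0$. In (II), it is a space $W=\prod_{n\ge1}K(R,n)^{r_n}$ with each $r_n$ finite. In the latter case $\fM W\simeq\colim_m\fM(P_mW)$, where $P_m$ is the Postnikov section, and we put $\fY(W):=\lim_m\fY(P_mW)$ for any $\fY:\bT\to\cS$.

In both settings standard spaces are small and closed under finite products, and the Yoneda lemma gives
\[
\Nat(\fM W,\fY)\simeq\fY(W),\qquad \Nat(\fM W,\fM Z)\simeq\map_*(Z,W).
\]
Hence $\fM$ is fully faithful on standard spaces, and takes their finite products to coproducts in the presentable $\infty$-category $\mathcal C$ of functors $\bT\to\cS$ preserving finite products.
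\end{para}

The next result is a variant of \cite[Theorem B]{BS}. The proof of (b) is the argument of Dwyer, Kan and Stover \cite{DKS}.

\begin{prop}\label{pres}
For each small reduced mapping algebra $\fX$ there are a cosimplicial standard space $\Wu$ and an augmentation $\fM\Wu\to\fX$ such that:
\begin{enumerate}
\item $|\fM\Wu|\to\fX$ is an equivalence in $\Fun(\bT,\cS)$;
\item $A^n(\Wu)\to\pi_0\fX(A_n)$ is an acyclic augmented simplicial abelian group for all $A\in\F$ and $n\in\ZZ$.
\end{enumerate}
\end{prop}

\begin{proof}
We build a simplicial object $\fV_\bullet$ of $\mathcal C_{/\fX}$ by induction. To extend it to degree $s$ is to factor the map $\mathfrak L_s\to\mathfrak N_s$ from the latching object to the matching object \cite[\S A.2.9]{HTT}; here $\mathfrak N_0=\fX$. Inductively $\mathfrak N_s$ is a finite limit of small reduced mapping algebras, so it is one too.

Choose a standard space $\overline W^s$ with a factor $A_n^0$ for each element of $\pi_0\mathfrak N_s(A_n^0)$ in (I), or for each member of a finite generating set in (II). These elements define a map $\fM\overline W^s\to\mathfrak N_s$. It is onto on $\pi_0$ at each $A_n$, and hence at each object of $\bT$. Put $\fV_s:=\mathfrak L_s\amalg\fM\overline W^s$. Since degeneracies are adjoined freely, $\fV_s$ is the coproduct of the $\fM\overline W^k$ over all surjections $[s]\to[k]$. By \S\ref{sstd}, $\fV_\bullet\simeq\fM\Wu$ for a cosimplicial standard space $\Wu$. Each $\fV_\bullet(B)\to\fX(B)$ is a hypercovering, so (a) follows from \cite[6.5.3.11]{HTT}.

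For (b), put $E_s:=\fV_s\{A\}$ and $E_{-1}:=\fX\{A\}$. Let $Z_s$ be the fibre of $E_s\to\mathfrak N_s\{A\}$, which is the total fibre of the cube generated by $d_0,\dots,d_s$, and let $Z_{-1}:=E_{-1}$. Let $N_s$ be the total fibre of the cube generated by $d_1,\dots,d_s$. The degeneracies split this cube, so $\pi_*N_s$ is the group of Moore $s$-chains of $\pi_*E_\bullet$. There are fibre sequences
\[
Z_s\longrightarrow N_s\xrightarrow{\ d_0\ }Z_{s-1},
\]
in which $d_0$ is a base change of $E_s\to\mathfrak N_s\{A\}$. That map is onto on all homotopy groups, so $d_0$ is too. The resulting short exact sequences splice together to the augmented Moore complex, which is therefore exact.
\end{proof}

\begin{defn}\label{dreal}
We call such a $\Wu$ a \emph{resolution} of $\fX$, and set $\|\fX\|:=\Tot\Wu$. For every space $Z$ we have
\[
\map_*(Z,\|\fX\|)\simeq\Tot\Nat(\fM\Wu,\fM Z)\simeq\Nat(\fX,\fM Z).
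\]
Thus $\|\fX\|$ is independent of the resolution and functorial in $\fX$. Its identity map corresponds to a map $\varepsilon:\fX\to\fM\|\fX\|$.
\end{defn}

\begin{defn}\label{dconn}
For an $R$-module $M$, let $\fX\mapsto\fX[M]$ be the colimit-preserving functor from $\Fun(\bT,\cS)$ to spectra which takes $\fM B$ to $F(B,HM)$ for $B\in\bT$. The \emph{cohomology} of $\fX$ is $H^i(\fX;M):=\pi_{-i}\fX[M]$. By \S\ref{sstd}, $(\fM W)[M]\simeq F(W,HM)$ for standard $W$ as well, so $\fX[M]\simeq|F(\Wu,HM)|$ for any resolution.

For $c\ge0$, we say that $\fX$ is \emph{$c$-connected} if it is reduced and $H^i(\fX;M)=0$ for all $M$ and all $i\le c$. \emph{Connected} means $c=0$, and \emph{simply-connected} means $c=1$.
\end{defn}

\section{Admissible spectra and chains}\label{s2}

Our next task is to extract from a mapping algebra the chain complex of the space we are looking for. The filtration used for this is the one of Bondal and Van den Bergh \cite{BV}, with products in place of sums.

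\begin{defn}\label{dadm}
Let $\lev\F1$ consist of the retracts of arbitrary products of shifts of members of $\F$. Let $\lev\F{n+1}$ consist of the retracts of extensions of an object of $\lev\F n$ by one of $\lev\F1$. Each $\lev\F n$ is closed under shifts and products, and an extension of objects of $\lev\F m$ and $\lev\F n$ lies in $\lev\F{m+n}$.

Let $\N$ be the smallest thick subcategory of spectra which contains all $HR$-modules, and which contains the limit of any tower in $\N$ whose terms all lie in a single $\lev\F n$. We call $\F$ \emph{$R$-admissible} if
\begin{itemize}
\item[(i)] $HR\in\lev\F n$ for some $n$, and
\item[(ii)] $\F\subseteq\N$.
\end{itemize}
\end{defn}

\begin{prop}\label{pex}
The following sets are $R$-admissible:
\begin{enumerate}
\item $\{HG\}$, where either $R\subseteq\QQ$ and $G$ is an $R$-module having $R$ as a summand, or $R=\Fp$ and $HG$ is non-zero and $p$-complete.
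\item $\{A\}$, where $R\subseteq\QQ$, the spectrum $A$ is connective, $\pi_0A\cong R$, each $\pi_nA$ is a finitely generated $R$-module, and the following holds. There are spectra $A=A^{(0)},\dots,A^{(m)}$, each the cofibre of a self-map of positive degree of its predecessor, with $\pi_nA^{(m)}=0$ for large $n$.
\item $\{HR,A,P_0A,P_1A,\dots\}$, where $R\subseteq\QQ$ and $A$ is any connective spectrum whose homotopy groups are $R$-modules.
\end{enumerate}
\end{prop}

\begin{proof}
For $R\subseteq\QQ$, $\N$ contains each spectrum with finitely many non-zero homotopy groups, all of them $R$-modules. This gives (c) and the first case of (a). In the second case of (a), $HG/p$ is a non-zero $H\Fp$-module, so it has a shift of $H\Fp$ as a retract. Moreover, $HG$ is the limit of the cofibres $HG/p^j$, which lie in $\N\cap\lev\F2$.

In (b), $K:=A^{(m)}$ lies in $\N$. Suppose $A^{(i+1)}=A^{(i)}/v$ lies in $\N$. Then the spectra $A^{(i)}/v^j$ lie in $\N\cap\lev\F{2^{i+1}}$, and their limit is $A^{(i)}$ by connectivity. Descending induction gives (ii).

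For (i) it suffices to show that $HR$ lies in the thick subcategory $\mathcal T$ generated by $K$. We first use an argument of Mahowald and Rezk \cite{MR}. If $p$ is not invertible in $R$, then $\pi_*(K/p)$ is finite and non-zero, because $\pi_0K\cong R$. As the Steenrod algebra $\mathcal A$ is coherent, $H^*(K/p;\Fp)$ is finitely presented, so it has the form $\mathcal A\otimes_{\mathcal A(n)}M$ for one of the finite Hopf subalgebras $\mathcal A(n)$. Mitchell \cite{Mi} constructed a finite complex $V$ whose cohomology is non-zero and free over $\mathcal A(n)$. Then
\[
H^*(K/p\wedge V)\cong\mathcal A\otimes_{\mathcal A(n)}(M\otimes H^*V)
\]
is free over $\mathcal A$. So $K/p\wedge V$ is a non-zero sum of shifts of $H\Fp$, and $H\Fp\in\mathcal T$.

The homology groups of $K$ are finitely generated over $R$, and almost all are torsion. Hence there is a rational equivalence from $K$ to a finite non-empty sum of shifts of $HR$. Its cofibre has finite total homotopy, with torsion only at primes not invertible in $R$, so it lies in $\mathcal T$. Therefore $HR\in\mathcal T$.
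\end{proof}

\begin{example}
Part (a) covers the Eilenberg--Mac~Lane spectra of Theorem A. Part (b) covers $ku$, since the cofibre of the Bott map is $H\ZZ$; $ko$, since $ko/\eta\simeq ku$; and $BP\langle n\rangle$, using $v_1,\dots,v_n$.

It also covers any connective $E_\infty$-ring $A$ with $\pi_0A=R\subseteq\QQ$ for which $\pi_*A$ is a finitely generated $R$-algebra, such as $tmf$ (see \cite{BR}). Indeed, if $x_1,\dots,x_m$ are generators of positive degree, the homotopy of $A/x_1\wedge_A\dots\wedge_AA/x_m$ is a finitely generated $\pi_*A$-module killed by each $x_i^2$, and so is bounded.
\end{example}

\begin{lemma}\label{lsix}
If the classes $\lev Rn$ are formed in $\D(R)$, then $\lev R6=\D(R)$.
\end{lemma}

\begin{proof}
Each complex is the product of its shifted homology groups, so it suffices to treat modules. Over a field, each module is a retract of a product of copies of $R$.

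Let $R\subsetneq\QQ$. A free resolution of $\QQ$ shows that $F_R(\QQ,R)\in\lev R2$. This is a complex of rational vector spaces. It is non-zero: $\Hom(\QQ,\QQ/R)$ is uncountable, so $\Ext_R(\QQ,R)\ne0$. Hence $\QQ\in\lev R2$ and $\QQ/R\in\lev R3$. Since $\QQ/R$ is an injective cogenerator, all injective modules lie in $\lev R3$. Every module has an injective resolution of length one, and so lies in $\lev R6$.
\end{proof}

For the rest of this section $\F$ is $R$-admissible, and $\Wu$ is a resolution of a small reduced mapping algebra $\fX$. By Lemma \ref{lsix} and \S\ref{dadm}(i), all $HR$-modules lie in a single $\lev\F n$. We define an exact functor on spectra, and an object of $\D(R)$, by
\[
\Phi(E):=|F(\Wu,E)|,\qquad C:=\Tot\tR\Wu.
\]
A tower is \emph{pro-constant} if the map to it from its limit is an equivalence of pro-objects. The limit of such a tower is preserved by every functor.

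\begin{prop}\label{pchain}
\begin{enumerate}
\item $\Phi(A)\simeq\fX\{A\}$ for $A\in\F$.
\item $\Phi$ preserves the product of any family contained in a single $\lev\F n$.
\item The tower $\{\Tot_s\tR\Wu\}_s$ is pro-constant, and $\Phi(M)\simeq F_R(C,M)$ for $M\in\D(R)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be a product, of any size, of shifts of members of $\F$. Products of exact sequences of abelian groups are exact. So by Proposition \ref{pres}(b), the simplicial graded group $\pi_*F(\Wu,P)$ has homotopy only in simplicial degree $0$, where it is the corresponding product of shifts of the groups $\pi_*\fX\{A\}$. The spectral sequence of the skeletal filtration thus collapses. This proves (a), and (b) for $n=1$. The rest of (b) follows by induction, since $\Phi$ and products both preserve cofibre sequences and retracts.

Put $C_s:=\Tot_s\tR\Wu$. Since $\Tot_s$ is a finite limit, $\Phi(M)\simeq\colim_sF_R(C_s,M)$ for $M\in\D(R)$. The functor
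\[
M\longmapsto\Omega^\infty\Phi(M)\simeq\colim_s\map_{\D(R)}(C_s,M)
\]
is accessible and preserves finite limits. By (b) it preserves all products, and hence all limits. It is therefore corepresentable \cite[5.5.2.7]{HTT}. This says that the pro-object $\{C_s\}$ is constant, and its value must be $\lim_sC_s=C$.
\end{proof}

\begin{lemma}\label{lconn}
For $c\ge0$ the following are equivalent:
\begin{enumerate}
\item $\fX$ is $c$-connected;
\item $H_i(C)=0$ for $i\le c$;
\item $H^i(\fX;R)=0$ for $i\le c$, and $H^{c+1}(\fX;R)$ embeds in a product of copies of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{pchain}(c),
\[
H^i(\fX;M)\cong\Hom_R(H_iC,M)\oplus\Ext_R(H_{i-1}C,M).
\]
So (a) and (b) are equivalent and imply (c), and over a field (c) implies (b).

Let $R\subsetneq\QQ$ and assume (c). For any module $H$ we have $\Ext_R(\QQ,\Ext_R(H,R))\cong\Ext^2_R(\QQ\otimes H,R)=0$. Since $\Ext_R(\QQ,R)\neq0$, it follows that $R$ is not a quotient of $\Ext_R(H,R)$, so the latter has no non-zero map to $R$. Hence $\Ext_R(H_cC,R)=0$, and so $F_R(H_iC,R)=0$ for all $i\le c$. By Lemma \ref{lsix} this forces $H_iC=0$.
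\end{proof}

\begin{remark}
Let $\F=\{HR\}$ and $\Lambda^i:=\pi_0\fX(K(R,i))$. A small mapping algebra is reduced exactly when $\Lambda^0=0$, and then $H^i(\fX;R)=\Lambda^i$. Over a field, simple connectivity therefore means $\Lambda^0=\Lambda^1=0$. Over $\ZZ$ one asks in addition that $\Lambda^2$ embed in a product of copies of $\ZZ$; in finite type, that it be torsion-free.
\end{remark}

\begin{prop}\label{pcomp}
Let $f:Z\to\|\fX\|$ correspond to $\varphi:\fX\to\fM Z$, and let $f_*:\tR Z\to C$ be induced by $Z\to\Wu$. Then $\varphi$ is an equivalence if and only if $f_*$ is.
\end{prop}

\begin{proof}
The map $Z\to\Wu$ induces a natural map $\Phi(E)\to F(Z,E)$. Let $\mathcal E$ be the thick subcategory of spectra $E$ for which it is an equivalence. By Proposition \ref{pchain}(a), $\varphi$ is an equivalence if and only if $\F\subseteq\mathcal E$. By Proposition \ref{pchain}(c), $f_*$ is an equivalence if and only if $\mathcal E$ contains all $HR$-modules.

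By Proposition \ref{pchain}(b), $\mathcal E$ contains the product of any family in $\mathcal E\cap\lev\F n$. It thus contains the limit of any tower there, which is the fibre of a map between two such products. So if $\F\subseteq\mathcal E$, then $\mathcal E$ contains every $\lev\F n$, and with them all $HR$-modules. Conversely, if $\mathcal E$ contains all $HR$-modules, then $\F\subseteq\N\subseteq\mathcal E$.
\end{proof}

\section{Totalization and $R$-completion}\label{s3}

We now compare $C$ with the chains of $\Tot\Wu$, by filtering the $R$-completion with polynomial layers. In the first lemma, the induction on the degree is that of McCarthy's dual calculus \cite{Mc}. The compatibility of polynomial functors with finite totalizations also appears in the work of Brantner and Mathew \cite{BM}.

\begin{lemma}\label{lpoly}
Let $Q:\D(R)_{\ge0}\to\D(R)$ preserve sifted colimits and the zero object, and suppose that its cross effect $\cross_{r+1}Q$ vanishes for some $r$. Let $\Vu$ be a cosimplicial object of $\D(R)_{\ge0}$ whose tower $\{\Tot_s\Vu\}$ in $\D(R)$ is pro-constant, with connective limit $V$. Then $Q(V)\to\Tot Q(\Vu)$ is an equivalence.
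\end{lemma}

\begin{proof}
We use induction on $r$; for $r=0$ we have $Q=0$. The symmetric functor $\Xi:=\cross_rQ$ preserves sifted colimits and finite sums, hence all colimits, in each variable. Since $\D(R)$ is the stabilization of $\D(R)_{\ge0}$, it extends uniquely to a symmetric functor on $\D(R)^r$ with the same property. Put
\[
Q'(U):=\Xi(U,\dots,U)_{h\Sigma_r}\qquad(U\in\D(R)).
\]
For connective $U$, the fold map $U^{\oplus r}\to U$ induces $Q'(U)\to Q(U)$. On $r$-th cross effects this is the equivalence
\[
\Bigl(\bigoplus_{\sigma\in\Sigma_r}\Xi(U_{\sigma1},\dots,U_{\sigma r})\Bigr)_{h\Sigma_r}\longrightarrow\Xi(U_1,\dots,U_r).
\]
The induction hypothesis therefore applies to the cofibre of $Q'\to Q$, and it remains to treat $Q'$.

Let $\Vu_s$ be the right Kan extension of $\Vu|_{\Delta_{\le s}}$. Its normalized terms vanish above degree $s$, and $\Tot\Vu_s=\Tot_s\Vu$. As $\Xi$ is exact in each variable, the $r$-fold cosimplicial object $\Xi(\Vu_s,\dots,\Vu_s)$ has limit $\Xi(\Tot_s\Vu,\dots,\Tot_s\Vu)$. Its diagonal has the same limit. The normalized terms of the diagonal vanish above degree $rs$, by the Dold--Kan decomposition: if $n>rs$, any $r$ surjections $[n]\to[k_i]$ with $k_i\le s$ factor through a common codegeneracy. Homotopy orbits commute with the finite limit $\Tot_t$, so
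\[
Q'(\Tot_s\Vu)\xrightarrow{\ \simeq\ }\Tot_tQ'(\Vu_s)\qquad\text{for }t\ge rs.
\]
On the other hand, $\Tot_tQ'(\Vu)\simeq\Tot_tQ'(\Vu_s)$ for $s\ge t$. Taking the limit over $s$ and $t$ in the two orders gives
\[
\Tot Q'(\Vu)\simeq\lim_sQ'(\Tot_s\Vu),
\]
compatibly with the maps from $Q'(V)$. The right side is $Q'(V)$, because the tower is pro-constant.
\end{proof}

\begin{para}{The lower central series tower}\label{slcs}
We recall the tower of Curtis \cite{Cu} and Rector \cite{Re}. Represent a connected space $Z$ by a reduced simplicial set, with Kan loop group $G$. For $R\subseteq\QQ$, let $G_r$ be the degreewise $R$-localization of the nilpotent quotient $G/\Gamma_{r+1}G$. For $R=\Fp$, let $G_r$ be the quotient of $G$ by the $(r+1)$-st term of its mod $p$ (Zassenhaus) lower central series. Put $T_rZ:=\overline WG_r$, so that $T_0Z=*$. We use three facts.
\begin{enumerate}
\item There is a natural equivalence $R_\infty Z\simeq\lim_rT_rZ$ under $Z$ \cite[Ch.~IV, \S\S2--5]{BK}.
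\item The kernel of $G_r\to G_{r-1}$ is $L^r(R\otimes G_{\rm ab})$, by the theorems of Witt and Zassenhaus. Here $L^r$ is the weight $r$ part of the free Lie algebra (restricted, if $R=\Fp$), applied degreewise, and $L^1$ is the identity. The degreewise free simplicial module $R\otimes G_{\rm ab}$ is a natural model for $\Sigma^{-1}\tR Z$. So there are natural fibre sequences
\[
\Omega^\infty\Sigma L^r(\Sigma^{-1}\tR Z)\longrightarrow T_rZ\longrightarrow T_{r-1}Z,
\]
where $L^r$ now denotes the derived functor on $\D(R)_{\ge0}$. It satisfies the hypotheses of Lemma \ref{lpoly}, since on free modules it preserves filtered colimits and is a subfunctor of the $r$-th tensor power.
\item If a map $V'\to V$ in $\D(R)_{\ge0}$ has $n$-connective fibre, with $n\ge0$, then so does $L^rV'\to L^rV$. Indeed, $V$ is obtained from $V'$ by attaching cells of dimension $>n$. The map is thus modelled by a map of degreewise free simplicial modules which is an isomorphism in degrees $\le n$, and $L^r$ preserves this property.
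\end{enumerate}
\end{para}

\begin{thm}\label{tconv}
Let $\Wu$ be a cosimplicial space with connected $R$-complete terms. Assume that $\{\Tot_s\tR\Wu\}$ is pro-constant, and that its limit $C$ has $H_iC=0$ for $i\le0$. Put $Y:=\Tot\Wu$.
\begin{enumerate}
\item $Y$ is connected and $HR$-local. It is simply-connected if $H_1C=0$.
\item For a map $f:Z\to Y$ with $Z$ connected, $f_*:\tR Z\to C$ is an equivalence if and only if the extension $\widehat f:R_\infty Z\to\Tot R_\infty\Wu\simeq Y$ of $f$ is an equivalence.
\item $\tR Y\to C$ is an equivalence if and only if $Y$ is $R$-good.
\end{enumerate}
\end{thm}

\begin{proof}
Put $V:=\Sigma^{-1}C$ and $Y_r:=\Tot T_r\Wu$. By \S\ref{slcs}(a), $Y\simeq\lim_rY_r$. By \S\ref{slcs}(b) and Lemma \ref{lpoly}, the fibre of $Y_r\to Y_{r-1}$ over the base point is
\[
\Tot\Omega^\infty\Sigma L^r(\Sigma^{-1}\tR\Wu)\simeq\Omega^\infty\Sigma L^rV .
\]

(a) These fibres are connected and $Y_0=*$. So each $Y_r$ is connected, and $\{\pi_1Y_r\}$ is a tower of surjections. By the Milnor sequence, $Y$ is connected and $\pi_1Y\to\pi_1Y_1=\pi_0V$ is onto. If $\pi_0V=0$, then $\pi_0L^rV=0$ by \S\ref{slcs}(c) applied to $0\to V$. Each $Y_r$ is then simply-connected and $\{\pi_2Y_r\}$ is a tower of surjections, so $Y$ is simply-connected. In any case $Y$ is a limit of $HR$-local spaces.

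(b) Put $V':=\Sigma^{-1}\tR Z$. The map $\widehat f$ is the limit of maps $T_rZ\to Y_r$, which are given on successive fibres by $\Omega^\infty\Sigma L^rV'\to\Omega^\infty\Sigma L^rV$. All these spaces are connected. If $f_*$ is an equivalence, then so is each $T_rZ\to Y_r$, by induction, and hence so is $\widehat f$.

Conversely, assume $\widehat f$ is an equivalence, and let $K:=\fib(V'\to V)$. The surjection $\pi_1R_\infty Z\cong\pi_1Y\to\pi_0V$ factors through $\pi_1T_1Z=\pi_0V'$, so $K$ is connective. Suppose $K$ is $n$-connective, with $n\ge0$, and let $J_r$ be the fibre of $T_rZ\to Y_r$. The fibre of $J_r\to J_{r-1}$ is
\[
\Omega^\infty\Sigma\fib(L^rV'\to L^rV),
\]
which is $n$-connected by \S\ref{slcs}(c). Hence $\{\pi_{n+1}J_r\}$ is a tower of surjections, and
\[
\pi_{n+1}\lim_rJ_r\longrightarrow\pi_{n+1}J_1=\pi_nK
\]
is onto. But $\lim_rJ_r$ is the fibre of $\widehat f$, which is contractible. So $K$ is $(n+1)$-connective, and by induction $K=0$.

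(c) Take $f$ to be the identity of $Y$. Then $\widehat f$ is a retraction of $Y\to R_\infty Y$, so it is an equivalence exactly when $Y$ is $R$-complete. Since $Y$ is $HR$-local, this is the same as being $R$-good.
\end{proof}

\section{Recognition and recovery}\label{s4}

The results of the last two sections combine to give our main theorem.

\begin{thm}\label{tmain}
Let $\F$ be $R$-admissible, in either setting of \S\ref{sset}, and let $\fX$ be a small connected mapping algebra.
\begin{enumerate}
\item The space $\|\fX\|$ is connected. The map $\varepsilon:\fX\to\fM\|\fX\|$ is an equivalence if and only if $\|\fX\|$ is $R$-good. In that case $\|\fX\|$ is $R$-complete, and every space realizing $\fX$ maps to it by an $R$-homology equivalence.
\item If $\fX$ is simply-connected, then so is $\|\fX\|$, and $\varepsilon$ is an equivalence.
\item If $Z$ is a small connected space, then $\fM Z$ is connected and $\|\fM Z\|\simeq R_\infty Z$ under $Z$. If $Z$ is simply-connected, so is $\fM Z$.
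\item The functors $\fM$ and $\|-\|$ are inverse contravariant equivalences between small connected $R$-complete spaces and small connected mapping algebras $\fX$ with $\|\fX\|$ $R$-good. They restrict to an equivalence between small simply-connected $R$-complete spaces and all small simply-connected mapping algebras.
\end{enumerate}
\end{thm}

\begin{proof}
All spectra in $\N$ are $HR$-local, so standard spaces are $HR$-local. They are connected $H$-spaces, hence nilpotent, and so $R$-complete by \S\ref{not}. By Proposition \ref{pchain}(c) and Lemma \ref{lconn}, a resolution of $\fX$ therefore satisfies the hypotheses of Theorem \ref{tconv}.

The criterion in (a) now follows from Proposition \ref{pcomp} and Theorem \ref{tconv}(c). Suppose it holds and $\fX\simeq\fM Z$. The corresponding map $Z\to\|\fX\|$ gives maps $\tR Z\to\tR\|\fX\|\to C$, in which the second map and the composite are equivalences by Proposition \ref{pcomp}. This proves (a). Part (b) follows from Theorem \ref{tconv}(a), since simply-connected spaces are $R$-good.

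For (c), $\fM Z$ is small and reduced, so it has a resolution. Let $f:Z\to\|\fM Z\|$ correspond to the identity of $\fM Z$. By Proposition \ref{pcomp}, $f_*:\tR Z\to C$ is an equivalence. Lemma \ref{lconn} gives the assertions on connectivity, and Theorem \ref{tconv}(b) shows that $\widehat f$ is an equivalence.

Finally, (d) follows from (a)--(c) and the adjunction formula of \S\ref{dreal}.
\end{proof}

For $R=\Fp$ or $\QQ$ in setting (II), parts (a) and (b) recover \cite[Theorem C]{BS}. For $R=\ZZ$ every simply-connected space is $R$-complete. So, as $\lambda$ grows, mapping algebras over any one of $H\ZZ$, $ku$, $ko$ or $tmf$ model all simply-connected homotopy types. In terms of a single mapping space, we obtain:

\begin{corollary}
Let $\F$ be $R$-admissible and $A\in\F$. A space $X$ is equivalent to $\map_*(Y,\Omega^\infty A)$ for some simply-connected $Y$ if and only if $X\simeq\fX(A_0)$ for a small simply-connected $\bT_\F$-mapping algebra $\fX$, for some $\lambda$ as in \S\ref{sset}\textup{(I)}. \qed
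\end{corollary}

\section{Mapping algebras which are not realizable}\label{s5}

In this section $R=k$ is $\Fp$ or $\QQ$, and we use the sketch of finite products, as in (II). A pro-space $X=\{X_\alpha\}$ then has a mapping algebra $\fM X:=\colim\fM X_\alpha$, whose values on the $K(k,n)$ have components $H^*X:=\colim H^*(X_\alpha;k)$. We write $\beta$ for the Bockstein, with $\beta=0$ if $k=\QQ$.

We shall find a cohomology class which survives in a tower of spaces but dies in its limit, and then cut down the cohomology around it. The use of power series modules to separate discrete from continuous (co)homology comes from Ivanov and Mikhailov \cite{IM1,IM2}.

\begin{notation}
Let $\Gamma$ be the discrete group $\ZZ_p\times\ZZ_p$ if $k=\Fp$, and $\QQ\times\QQ$ if $k=\QQ$. Its group cohomology $H^*(\Gamma;k)$ is exterior on two generators. Let $b:\Gamma\to k$ be the second coordinate, reduced mod $p$ in the first case. Each $w\in1+xk[[x]]$ defines a character
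\[
\chi:\Gamma\to k[[x]]^\times,\qquad\chi(a_1,a_2):=(1+x)^{a_1}w^{a_2}.
\]
\end{notation}

\begin{lemma}\label{lgen}
For some $w$, the induced ring map $k[\Gamma]\to k[[x]]$ is injective.
\end{lemma}

\begin{proof}
For $k=\QQ$ take $w=e^x$. A linear relation among the series $(1+x)^{a_1}e^{a_2x}$ would continue analytically to all $x>0$, where these functions have distinct rates of growth.

For $k=\Fp$, map $k[\Gamma]$ to $k[[x,y]]$ by $(a_1,a_2)\mapsto(1+x)^{a_1}(1+y)^{a_2}$. For $q$ a power of $p$, this induces $k[\Gamma/q\Gamma]\cong k[x,y]/(x^q,y^q)$, so it is injective. Write $w=1+\eta$. For $n,e\ge1$, let $B_{n,e}$ be the set of $\eta\in xk[[x]]$ such that $P(x,\eta)=0$ for some $P\in k[\Gamma]$ having at most $n$ terms and not lying in $(x,y)^e$. It suffices to show that each $B_{n,e}$ has Haar measure zero.

Take $q$ large and put $h:=\lfloor q/e\rfloor-1$. The elements $P$ in question fall into at most $(pq^2)^n$ classes modulo $(x^q,y^q)$. Let $\overline P\notin(x,y)^e$ be a polynomial representing one class. Each corresponding $\eta$ satisfies $\overline P(x,\eta)\equiv0\pmod{x^q}$. Suppose this congruence had solutions $\eta_1,\dots,\eta_e\in xk[[x]]$ which are distinct modulo $x^h$. Newton interpolation in $k[[x]][y]$ gives
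\[
\overline P=\sum_{i=0}^{e-1}c_i\prod_{l=1}^{i}(y-\eta_l)+S\cdot\prod_{l=1}^{e}(y-\eta_l),
\]
where $c_i\in k[[x]]$ is an $i$-th divided difference of the values $\overline P(x,\eta_l)$. Thus $c_i$ has order at least $q-ih\ge e$, and $\overline P\in(x,y)^e$, a contradiction.

So $B_{n,e}$ meets at most $e(pq^2)^n$ of the $p^{h-1}$ classes of $xk[[x]]$ modulo $x^h$. This proportion tends to $0$ as $q$ grows.
\end{proof}

\begin{para}{A tower of nilpotent spaces}
Fix $w$ as in Lemma \ref{lgen}. For $1\le s\le\infty$, let $M_s$ and $N_s$ be the vector space $k[[x]]/(x^s)$, where $x^\infty=0$, with $\Gamma$ acting by $\chi$ and by $\chi^{-1}$, respectively. Form the Borel construction
\[
U_s:=E\Gamma\times_\Gamma\bigl(K(M_s,2)\times K(N_s,2)\bigr).
\]
For finite $s$ the action is unipotent, so $U_s$ is nilpotent and $k$-complete, with $k$-homology of finite type. Comparing homotopy groups gives $U_\infty\simeq\lim_sU_s$. We have $U_1=B\Gamma\times K(k,2)\times K(k,2)$, and we let $u\in H^5U_1$ be the product of $b$ with the two fundamental classes.
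\end{para}

\begin{prop}\label{pu}
\begin{enumerate}
\item The image of $u$ in $H^5U_s$ is non-zero for finite $s$, and zero for $s=\infty$.
\item $\colim_{s<\infty}H^iU_s$ is finite-dimensional for $i\le3$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $U'_s\subset U_s$ be the Borel construction on $K(M_s,2)\vee K(N_s,2)$. The projections to the two factors show that $H^*U_s\to H^*U'_s$ is onto, so $H^5(U_s,U'_s)$ injects into $H^5U_s$. The lowest non-zero row in the Serre spectral sequence of this pair over $B\Gamma$ is the fourth. We thus have injections
\[
H^1\bigl(\Gamma;\Hom_k(M_s\otimes_kN_s,k)\bigr)\hookrightarrow H^5(U_s,U'_s)\hookrightarrow H^5U_s,
\]
natural in $s$. From the case $s=1$ we see that, up to sign, $u$ is the image of the cocycle taking $\gamma$ to the form $f\otimes g\mapsto b(\gamma)f(0)g(0)$. So $u$ vanishes in $U_s$ if and only if there is a $k$-bilinear form $\phi$ on $M_s\times N_s$ with
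\[
\phi\bigl(\chi(\gamma)f,\chi(\gamma)^{-1}g\bigr)-\phi(f,g)=b(\gamma)f(0)g(0)
\tag{$*$}
\]
for all $\gamma$, $f$ and $g$.

Let $s$ be finite. For $\gamma=(1,0)$, equation $(*)$ gives $\phi(xf,g)=\phi(f,xg)$. Since $w$ acts as a polynomial in $x$, we get $\phi(wf,g)=\phi(f,wg)$. This contradicts $(*)$ for $\gamma=(0,1)$ and $f=g=1$.

Let $s=\infty$. By Lemma \ref{lgen}, the fraction field $E$ of $k[\Gamma]$ is a subfield of $k((x))$. The rule $\gamma\mapsto b(\gamma)\gamma$ defines a $k$-derivation of $k[\Gamma]$, and so of $E$. Choose a basis of $k((x))$ over $E$ and apply this derivation to the coordinates. We obtain a $k$-linear operator $D$ on $k((x))$ with
\[
D(\chi(\gamma)f)=\chi(\gamma)\bigl(Df+b(\gamma)f\bigr).
\]
Then the constant term $\phi(f,g)$ of $(Df)\,g$ satisfies $(*)$.

(b) In degrees $\le3$, the colimit of the cohomology of the fibres of $U_s\to B\Gamma$ is a finite sum of copies of $k$, $\colim M_s^*$ and $\colim N_s^*$. Let $I$ be either of the last two modules. There is an exact sequence of $\Gamma$-modules
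\[
0\to k\to I\xrightarrow{\ x\ }I\to0 .
\]
Multiplication by $1+x$ is the action of an element of the abelian group $\Gamma$, so $x$ acts as zero on $H^*(\Gamma;I)$. Hence $H^*(\Gamma;I)$ is a quotient of $H^*(\Gamma;k)$. Now pass to the colimit of the Serre spectral sequences.
\end{proof}

\begin{lemma}\label{lkill}
Let $X$ be a pro-object of connected spaces with $H^iX$ finite-dimensional for $i\le3$, and let $0\ne u\in H^5X$. There is a map $X'\to X$ of such pro-objects for which $u$ remains non-zero in $H^5X'$, while $H^*X'$ is finite-dimensional and vanishes above degree $5$.
\end{lemma}

\begin{proof}
Let $V$ be a subspace of $H^qX$, with $q\ge4$. A basis of $V$ defines a map from $X$ to a product, formed in pro-spaces, of copies of $K(k,q)$. Let $X_V$ be its fibre. Then $X_V\to X$ is a cofiltered limit of principal fibrations whose fibres are finite products of copies of $K(k,q-1)$. In the colimit of their Serre spectral sequences, the reduced cohomology of the fibre in degrees $\le q$ is spanned by the fundamental classes and their Bocksteins. These transgress to $V$ and $\beta V$. Hence $H^iX\to H^iX_V$ is an isomorphism for $i<q$, has kernel $V$ for $i=q$, and has kernel $H^1X\cdot V+\beta V$ for $i=q+1$.

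For each $q\ge4$ we choose $V$ so that $u$ survives. If $q>5$, take $V=H^qX$. If $q=5$, take a complement of the line through $u$. If $q=4$, choose a linear form $z$ on $H^5X$ with $z(u)=1$, and take
\[
V:=\{v\in H^4X:\ z(H^1X\cdot v)=0\ \text{ and }\ z(\beta v)=0\},
\]
which has codimension at most $d:=\dim H^1X+1$.

Perform these steps in succession, using each $q\ge4$ infinitely often, and let $X'$ be the limit of the resulting tower in pro-spaces. Its cohomology is the colimit of that of the stages. So $u$ survives, and the cohomology in degrees $\le3$ is unchanged. In degree $4$, in degree $5$, and in each higher degree, infinitely many of the transition maps have rank at most $d$, $1$ and $0$, respectively. These numbers therefore bound the dimensions of the colimits.
\end{proof}

\begin{thm}\label{tnon}
For $k=\Fp$ or $\QQ$ there is a connected mapping algebra $\fX$ over the sketch of finite products of the spaces $K(k,n)$ such that $H^*(\fX;k)$ is finite-dimensional and vanishes above degree $5$, but $\fX\not\simeq\fM Z$ for every space $Z$.
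\end{thm}

\begin{proof}
By Proposition \ref{pu} we may apply Lemma \ref{lkill} to $X=\{U_s\}_{s<\infty}$ and $u$. Put $\fX:=\fM X'$. An equivalence $\fX\simeq\fM Z$ would give a map $\colim_s\fM U_s\to\fM Z$ taking $u$ to a non-zero class. By \S\ref{dreal} and Theorem \ref{tmain}(c),
\[
\Nat(\colim_s\fM U_s,\fM Z)\simeq\lim_s\map_*(Z,U_s)\simeq\map_*(Z,U_\infty).
\]
So this map is induced by some $Z\to U_\infty$. But $u$ vanishes in $U_\infty$.
\end{proof}

\begin{corollary}\label{csull}
There is a minimal Sullivan algebra with finite-dimensional cohomology which is not the minimal model of any space.
\end{corollary}

\begin{proof}
For $k=\QQ$ and $X'=\{X'_\alpha\}$ as above, take the minimal model of $\colim_\alpha A_{PL}(X'_\alpha)$. If it were a model of $Z$, we would have compatible homotopy classes of maps $A_{PL}(U_s)\to A_{PL}(Z)$ not killing $u$. The $U_s$ are nilpotent rational spaces of finite type, so by the adjunction of \cite{BG} these come from compatible homotopy classes $Z\to U_s$. Such a family lifts to $U_\infty$, which gives the same contradiction.
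\end{proof}

\begin{remark}
Corollary \ref{csull} conflicts with the assertion in the preprint \cite{Zh} that a minimal Sullivan algebra with cohomology of finite type is always a model of its spatial realization. The proof given there identifies the chains on an inverse limit of simplicial sets with the inverse limit of their chains, which is not valid in general. The assertion is also incompatible with the theorem of \cite{IM2} that $S^1\vee S^1$ is not $\QQ$-good.
\end{remark}

We end by showing that smallness cannot be omitted from Theorem \ref{tmain}(b), even when the cohomology is that of a space.

\begin{example}\label{eallow}
Let $k=\Fp$, and let $Z_0$ be a countably infinite wedge of copies of $S^3\vee S^4$. Let $Z_s$ be the wedge of $Z_0$ with $s$ copies of $S^3\cup_{p^2}e^4$, and put $\fX:=\colim_s\fM Z_s$, using the collapse maps. The algebra $\Lambda:=\pi_0\fX$ has dimension $2^{\aleph_0}$ in degrees $3$ and $4$, vanishes in other degrees, and has trivial products and Steenrod operations. So $\Lambda\cong H^*Z_0$, which is the limit of the cohomology of the finite subwedges. Thus $\fX$ is simply-connected and allowable in the sense of \cite[\S 6]{BS}.

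Fix a nullhomotopy of $\beta\circ\beta:K(k,3)\to K(k,5)$. For any mapping algebra $\fY$ it defines a natural map
\[
\pi_0\fib\bigl(\fY(K(k,3))\xrightarrow{\ \beta\ }\fY(K(k,4))\bigr)\longrightarrow\pi_0\fY(K(k,4)).
\]
For $\fY=\fM Z$ this is, up to sign, the connecting map $H^3(Z;\ZZ/p^2)\to H^4(Z;\ZZ/p)$ of $\ZZ/p\to\ZZ/p^3\to\ZZ/p^2$. It is Pontryagin dual to a map of homology groups, so its image is compact, and hence finite or uncountable. For $\fY=\fX$ the image is $\bigoplus_{s\ge1}\Fp$, which is countably infinite. So $\fX$ is not realizable.
\end{example}

\end{document}
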